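\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Walk-non-repetitive colorings of graphs of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A vertex coloring of a graph is walk-non-repetitive if the two halves of a walk of even order receive the same sequence of colors only when they are the same walk. Bar\'at and Wood asked in 2008 whether the number of colors needed is bounded by a function of the maximum degree. We show that it is, and that the function is polynomial: there is an absolute constant $C$ such that every graph of maximum degree $\Delta\ge2$ has a walk-non-repetitive coloring with $\Delta^C$ colors.

The usual local arguments fail for this problem because a walk can be much longer than its number of distinct vertices. We use Rosenfeld's counting argument, but instead of forbidding individual walks we forbid colorings in which some colors can be predicted from the others. An induction over scales then shows that the remaining colorings contain no repetition.
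\end{abstract}

\section{Introduction}
A \emph{square} is a non-empty word of the form $ww$. Thue showed that three letters suffice to write arbitrarily long words in which no factor is a square \cite{Thue}. Alon, Grytczuk, Ha{\l}uszczak and Riordan studied the analogous question for graphs \cite{AGHR}. A vertex coloring is \emph{non-repetitive} if the colors along a path never form a square, and the \emph{Thue number} $\pi(G)$ is the least number of colors in such a coloring of $G$. They proved that $\pi(G)=O(\Delta^2)$ for graphs of maximum degree $\Delta$. Entropy compression later gave
\begin{equation}\label{eqpi}
\pi(G)\le\Delta^2+O(\Delta^{5/3})
\end{equation}
(see \cite{DJKW}), and Rosenfeld introduced a short counting argument that proves \eqref{eqpi} and several related bounds \cite{Rosenfeld}. We refer to \cite{Wood} for a survey.

This article is about the same problem with walks in place of paths. A walk $v_1\ldots v_{2t}$ is \emph{boring} if $v_i=v_{t+i}$ for all $i\le t$. The colors of a boring walk form a square whatever the coloring. Following Bar\'at and Wood \cite{BW}, a coloring is \emph{walk-non-repetitive} if the colors of no other walk form a square, and $\sigma(G)$ is the least number of colors in such a coloring of $G$ (see \cite{BV} for an edge version). Vertices at distance at most $2$ need different colors, so
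\begin{equation}\label{eqlower}
\sigma(G)\ge\chi(G^2)\ge\Delta+1\,.
\end{equation}
Bar\'at and Wood asked whether a vertex of large degree is the only obstruction, that is, whether $\sigma(G)$ is bounded by a function of $\Delta$ \cite[Open Problem 2.2]{BW}.

The answer was known to be positive under additional structural assumptions. Four colors suffice for paths \cite{KP}, five for cycles, and $O(k\Delta^3)$ for graphs of treewidth $k$ \cite{BW}. For planar graphs, $O(\Delta)$ colors suffice \cite{DEJWW,Wood}. Bar\'at and Wood also gave a conditional answer for all graphs. It rests on the conjecture that, in suitable colorings, one only has to consider walks whose length is linear in their number of distinct vertices. To our knowledge, no unconditional bound was known even for $\Delta=3$. We answer their question.

\begin{theorem}\label{thmmain}
There is an absolute constant $C$ such that for every graph $G$ with maximum degree at most $\Delta$, where $\Delta\ge2$, we have
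$$\sigma(G)\le\Delta^C\,.$$
\end{theorem}

The proof gives $C=2.3\cdot10^7$, and we have not tried to optimize this value. By \eqref{eqlower}, incidence graphs of projective planes show that $C$ cannot be smaller than $2$. In Theorem \ref{thmstrong} we prove a stronger property: two walks that start at distance $d\ge1$ and read the same colors both stay at distance less than $d/2$ from their starting points, however long they are.

One reason to study walks is that the projection of a path of a product graph is a walk, possibly with pauses. This is how walks enter the proof that planar graphs have bounded Thue number \cite{DEJWW}. In Corollary \ref{corproduct} we deduce that the Thue number is bounded for the strong product of any graph of bounded degree with a planar graph or a graph of bounded treewidth.

Our only existence tool is Lemma \ref{lemcount}. It is a direct application of the argument of \cite{Rosenfeld}, and it is close to the general framework of Wanless and Wood \cite{WW}. The idea of avoiding every configuration that has a short description comes from the construction of sequences whose factors all have high Kolmogorov complexity \cite{DLS,RU}. The labelings of graphs of large girth constructed by Osajda \cite{Osajda}, and by Esperet and Giocanti with the counting argument \cite{EG}, are related in spirit to Theorem \ref{thmstrong}, but they restrict the labels of paths.

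Section \ref{sectechnique} contains the counting lemma and a sketch of the proof. In Section \ref{secframes} we extract from any walk a set of vertices with a short description. Section \ref{secgood} contains the main lemma, and Section \ref{secfinal} derives our results from it.

Throughout, we fix an integer $\Delta\ge2$ and we let
$$M=10^6\qquad\text{and}\qquad c=\Delta^{23M}\,.$$
Colors are taken from $[c]=\{1,\ldots,c\}$. Except in Corollary \ref{corproduct} and in the conclusion, all graphs are finite and have maximum degree at most $\Delta$. We write $N_k(A)$ for the set of vertices at distance at most $k$ from a vertex or a set $A$, so that $|N_k(A)|\le|A|\Delta^{k+1}$. A \emph{subwalk} of a walk is a block of consecutive terms, read in either direction.

\section{Unpredictable colorings and the proof technique}\label{sectechnique}
We first state the form of the counting argument that we need, and then we explain informally how it is used.

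\subsection{Unpredictable colorings}
A \emph{rule} on a finite set $V$ consists of a \emph{domain} $D\subseteq V$, a non-empty \emph{target} $S\subseteq D$, and a map $g$ from the colorings of $D\setminus S$ to the colorings of $S$. The \emph{size} of the rule is $|S|$. The rule \emph{predicts} a coloring $\psi$ of a superset of $D$ if $\psi|_S=g(\psi|_{D\setminus S})$. The domain may be much larger than the target.

\begin{lemma}\label{lemcount}
Consider a family of rules on $V$. Suppose that for every $z\in V$ and every $m\ge1$, at most $(c/6)^m$ rules of size $m$ have $z$ in their domain. Then at least $(c/2)^{|V|}$ colorings of $V$ are predicted by no rule of the family.
\end{lemma}
\begin{proof}
For $A\subseteq V$, let $\mathcal C(A)$ be the set of colorings of $A$ that are predicted by no rule with domain contained in $A$. We show by induction on $|A|$ that
\begin{equation}\label{eqgrowth}
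|\mathcal C(A)|\ge\frac c2\,|\mathcal C(A\setminus\{z\})|\qquad\text{for all }z\in A\,.
\end{equation}
Since $|\mathcal C(\emptyset)|=1$, this implies the lemma.

The colorings of $\mathcal C(A\setminus\{z\})$ have $c\,|\mathcal C(A\setminus\{z\})|$ extensions to $A$. An extension that is not in $\mathcal C(A)$ is predicted by a rule with $z\in D\subseteq A$. Fix such a rule, with target $S$ of size $m$. A coloring that it predicts is determined by its restriction to $A\setminus S$. So the rule predicts at most $|\mathcal C(A\setminus S)|$ extensions if $z\in S$, and at most $c\,|\mathcal C(A\setminus(S\cup\{z\}))|$ extensions otherwise. By the induction hypothesis, in both cases this is at most $c\,(2/c)^m|\mathcal C(A\setminus\{z\})|$. Thus
$$|\mathcal C(A)|\ge c\,|\mathcal C(A\setminus\{z\})|\Big(1-\sum_{m\ge1}3^{-m}\Big)\,,$$
which is \eqref{eqgrowth}.
\end{proof}

\subsection{The proof technique}
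A path on $2t$ vertices gives a rule of size $t$: copy the colors of the second half onto the first. Only $\Delta^{O(t)}$ such paths go through a given vertex, so Lemma \ref{lemcount} bounds the Thue number. A walk of length $2t$ may have far fewer than $t$ distinct vertices. It then predicts too few colors to pay for its own description.

We therefore never describe the walks. To a walk that travels a distance $r$, we associate a set $S$ of $\Omega(r)$ of its vertices, which is one of only $\Delta^{O(|S|)}$ possible sets of its size. This set is built recursively from subwalks that travel smaller distances, and we call the resulting structure a \emph{frame}. We call a colored graph $Y$ \emph{good} if, once the colors outside $S$ are fixed, only $\Delta^{O(|S|)}$ colorings of $S$ allow some walk with this frame to be copied in $Y$ through a given vertex. If our coloring of $G$ is good, then a repetition is predicted by a rule with target $S$, and these rules are few.

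It remains to predict the colorings of $G$ that are good at all scales below $r$ but not at scale $r$. The colors on each part of $S$ have few possibilities as soon as we know one vertex of the copy of the corresponding subwalk. Hence, if too many colorings of $S$ can be copied, then these copies cannot stay close to a small set $E$ of vertices of $G$. In order to reach them, the copy of the whole walk has to move away from $E$, and many colorings of $S$ must use the same frames to do so. We then exchange the roles of the two graphs. Each of these colorings of $S$ yields a short list of possible colors for the frames of $G$ that it uses, and the true colors occur in many of the lists. This predicts a few colors of $G$. We add their vertices to $E$ and repeat, until we have predicted enough colors to pay for the description of the other graph.

\section{Frames of walks}\label{secframes}
No coloring is involved in this section. For an integer $r\ge0$, let
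$$h(r)=20r+100\sqrt r\,.$$
We define the \emph{$r$-frames} of a graph $X$ by induction on $r$. The integer $r$ is part of the data of the frame. Each frame $P$ has a \emph{support} $S(P)$ and a \emph{zone} $U(P)$, which are sets of vertices, and we also define what it means for a walk to \emph{follow} $P$.

If $r\le10^4$, an $r$-frame is a vertex $x$. Its support and its zone are $\{x\}$, and the only walk that follows it is the one-vertex walk $x$.

If $r>10^4$, let $b=\lceil\sqrt r\,\rceil$ and $q=\Delta^b$. Let $P=(P_1,\ldots,P_n)$ with $n\ge1$, where $P_i$ is an $r_i$-frame with $r_i<r$, and the supports $S_i=S(P_i)$ are pairwise disjoint. Let $S=S_1\cup\ldots\cup S_n$ and $U=N_{4b}(S)$. Then $P$ is an $r$-frame, with support $S$ and zone $U$, if
\begin{itemize}
\item[(F1)] $|S|\le q^3$ and $X[U]$ is connected,
\item[(F2)] $\sum_i h(r_i)\ge h(r)+10bn$,
\item[(F3)] for every $i$ there is $x_i\in U$ such that $S_i=(S_1\cup\ldots\cup S_i)\cap N_{r_i}(x_i)$.
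\end{itemize}
A walk follows $P$ if it is contained in $U$ and, for every $i$, it has a subwalk that follows $P_i$ and avoids $S\setminus S_i$.

For $r>10^4$ we have $b>100$, and we will often use the bounds
\begin{equation}\label{eqsizes}
q\ge2^{100},\qquad r\le b^2\le\Delta^{b-1}<q,\qquad n\le q^3,\qquad|U|\le q^8\,.
\end{equation}
The \emph{budget} of an $r$-frame $P$ is $f(P)=M|S(P)|-h(r)$. Condition (F2) says that
\begin{equation}\label{eqbudget}
\sum_{i=1}^n\big(f(P_i)+10b\big)\le f(P)\,.
\end{equation}
Since $M\ge h(10^4)+1$, it follows by induction that $f(P)\ge1$ for every frame. In particular, every $r$-frame satisfies
\begin{equation}\label{eqlarge}
M|S(P)|\ge20r\,.
\end{equation}

The next two lemmas show that frames always exist and that there are few of them.

\begin{lemma}\label{lemexist}
Let $r\ge0$. Every walk that starts at $u$ and contains a vertex at distance $r$ from $u$ has a prefix that is contained in $N_r(u)$, follows some $r$-frame $P$, and visits every vertex of $S(P)$. In particular, $u\in U(P)$ and $S(P)\subseteq N_r(u)$.
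\end{lemma}
\begin{proof}
We use induction on $r$. For $r\le10^4$, take the prefix $u$. Suppose that $r>10^4$. Let $W$ be the shortest prefix that ends at distance $r$ from $u$ or has $q^3$ distinct vertices. It is contained in $N_r(u)$. We say that $W$ is \emph{long} if its last vertex $u'$ is at distance $r$ from $u$. We choose subwalks $W_1,W_2,\ldots$ of $W$ and frames $P_1,P_2,\ldots$ in two stages.
\begin{itemize}
\item If $W$ is long, let $r_1=r_2=\lfloor(r-1)/2\rfloor$. The induction hypothesis, applied to $W$ and to its reverse, gives $W_1\subseteq N_{r_1}(u)$ and $W_2\subseteq N_{r_2}(u')$ with frames $P_1$ and $P_2$. These two balls are disjoint. If $W$ is not long, we skip this stage.
\item Suppose that some vertex $x$ of $W$ is at distance more than $b$ from all the subwalks chosen so far. The walk $W$ is not contained in $N_b(x)$, because $r>2b$ if $W$ is long, and because $q^3>\Delta^{b+1}$ otherwise. So some subwalk of $W$ starts at $x$ and reaches distance $b$ from $x$. The induction hypothesis with $r_i=b$ gives the next subwalk $W_i\subseteq N_b(x)$ and the next frame $P_i$. We repeat this as long as possible. The process ends since $W_i$ contains $x$.
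\end{itemize}
Let $P=(P_1,\ldots,P_n)$. The subwalks $W_i$ are pairwise disjoint and $W_i$ visits all of $S_i$. Hence the supports are disjoint, $W_i$ avoids $S\setminus S_i$, and $W$ visits all of $S$. Condition (F3) holds with $x_i$ the first vertex of $W_i$.

Since $r_i\le r/2$ and $b>100$, we have $\lceil\sqrt{r_i}\,\rceil\le3b/4$, so $W_i\subseteq U(P_i)\subseteq N_{3b}(S_i)$. Every vertex of $W$ is at distance at most $b$ from some $W_i$, and thus $W\subseteq U$. The walk $W$ connects $S$ inside $U$, and each vertex of $U$ is joined to $S$ by a path inside $U$. Since $W$ has at most $q^3$ distinct vertices, (F1) holds.

It remains to check (F2). Each frame of the second stage satisfies $h(r_i)-10b\ge10b$. If $W$ is long, then $r_1\ge r/2-1$ gives $2\sqrt{r_1}\ge1.4\sqrt r$, and so
$$h(r_1)+h(r_2)\ge20r-40+140\sqrt r\ge h(r)+20b\,.$$
If $W$ is not long, its $q^3$ vertices are covered by the balls $N_{2b}(x_i)$. Then $n\ge\Delta^{b-1}\ge r$ and $\sum_i(h(r_i)-10b)\ge10br\ge h(r)$. In both cases (F2) holds.
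\end{proof}

\begin{lemma}\label{lemfew}
For every vertex $u$ and all integers $r\ge0$ and $m\ge1$, there are at most $\Delta^{4Mm}$ $r$-frames $P$ with $u\in U(P)$ and $|S(P)|=m$.
\end{lemma}
\begin{proof}
We first show by induction on $r$ that every $r$-frame $P$, with support $S$, has the following two properties:
\begin{itemize}
\item[(a)] $S$ is contained in a connected set of at most $f(P)$ vertices,
\item[(b)] at most $\Delta^{f(P)}$ $r$-frames have support $S$.
\end{itemize}
Both are clear if $r\le10^4$, so let $r>10^4$.

Since $X[N_{4b}(S)]$ is connected, we obtain a connected graph on $S$ by joining the pairs at distance at most $8b+1$. The connected sets given by (a) for $P_1,\ldots,P_n$ can therefore be joined by at most $n-1$ paths with at most $8b$ inner vertices each. Now (a) follows from \eqref{eqbudget}.

For (b), fix $n$. By (F3), the set $S$ and the sequence $(x_i,r_i)_{i\le n}$ determine $S_n,S_{n-1},\ldots,S_1$, in this order. By \eqref{eqsizes}, there are at most $q^{9n}$ such sequences. For each of them, the induction hypothesis and \eqref{eqbudget} leave at most $\Delta^{f(P)}q^{-10n}$ choices for $(P_1,\ldots,P_n)$. Summing over $n\ge1$ gives (b).

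Now let $u\in U(P)$ and $|S(P)|=m$. The distance from $u$ to $S(P)$ is at most $h(r)$. By (a), the set $S(P)\cup\{u\}$ lies in a connected set of at most $Mm$ vertices. This is the vertex set of a walk from $u$ with fewer than $2Mm$ steps, so it can be chosen in at most $\Delta^{2Mm}$ ways. It has at most $\Delta^{Mm}$ subsets, and by (b) each subset of size $m$ is the support of at most $\Delta^{Mm}$ $r$-frames.
\end{proof}

\section{Good colorings}\label{secgood}
A \emph{colored graph} is a graph together with a partial coloring of its vertices. A walk is \emph{colored} if all its vertices are. A \emph{copy} of a colored walk is a colored walk, possibly in another colored graph, with the same sequence of colors.

We define \emph{$r$-good} colored graphs by induction on $r$. Every colored graph is $(-1)$-good. Let $r\ge0$, let $P$ be an $r$-frame of a graph $X$, and let $\chi$ be a partial coloring of $U(P)\setminus S(P)$. For a colored graph $(Y,\psi)$ and a vertex $y$ of $Y$, the \emph{list} $L(P,\chi;\psi,y)$ is the set of colorings $\alpha$ of $S(P)$ such that
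\begin{itemize}
\item $(X,\chi\cup\alpha)$ is $(r-1)$-good, and
\item some colored walk of $(X,\chi\cup\alpha)$ follows $P$ and has a copy in $(Y,\psi)$ that visits $y$.
\end{itemize}
If $\chi$ is a partial coloring of a larger set, we first restrict it to $U(P)\setminus S(P)$. The colored graph $(Y,\psi)$ is $r$-good if it is $(r-1)$-good and
\begin{equation}\label{eqgood}
|L(P,\chi;\psi,y)|\le\Delta^{3f(P)}
\end{equation}
for every graph $X$, every $r$-frame $P$ of $X$, and all $\chi$ and $y$.

The lists depend on $(Y,\psi)$ only through its colored walks. So being $r$-good depends only on the isomorphism type of the colored subgraph induced by the colored vertices, and it is preserved when vertices are uncolored. For $r\le10^4$ every list has at most one element, and every colored graph is $r$-good.

The rest of this section proves the following lemma.

\begin{lemma}\label{lemmain}
For every graph $G$ there is a family $\mathcal R_1$ of rules on $V(G)$ such that
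\begin{itemize}
\item[(i)] for every vertex $z$ and every $m\ge1$, at most $\Delta^{21Mm}$ rules of size $m$ have $z$ in their domain,
\item[(ii)] if no rule of $\mathcal R_1$ predicts a coloring $\psi$ of $V(G)$, then $(G,\psi)$ is $r$-good for every $r$.
\end{itemize}
\end{lemma}

\subsection{Construction of the rules}\label{secrules}
We construct rules for every integer $r>10^4$ and every vertex $y$ of $G$. Let
$$b=\lceil\sqrt r\,\rceil,\qquad q=\Delta^b,\qquad\ell=q^{17},\qquad\Omega=N_\ell(y)\subseteq V(G)\,.$$
The domain of these rules will be $\Omega$.

\paragraph{Contexts.}
A \emph{context} consists of a graph $X$, an $r$-frame $P=(P_1,\ldots,P_n)$ of $X$ with support $S=S_1\cup\ldots\cup S_n$ and zone $U$, a partial coloring $\chi$ of $U\setminus S$, a set $I\subseteq[n]$, and a coloring $\tau$ of $\bigcup_{i\notin I}S_i$. Let $\Phi$ be the set of colorings $\alpha$ of $S$ such that $(X,\chi\cup\alpha)$ is $(r-1)$-good.

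For $R\subseteq\Omega$ and a partial coloring $\eta$ of $\Omega$, let $F(I,\tau,R;\eta)$ be the set of all $\alpha\in\Phi$ that extend $\tau$ and have the following property. For every $i\in I$, there is a colored walk of $(X,\chi\cup\alpha)$ that
\begin{itemize}
\item has a subwalk that follows $P_i$ and avoids $S\setminus S_i$, and
\item has a copy in $(G,\eta)$ that meets $N_{2b}(R)$.
\end{itemize}
The walks for different values of $i$ need not be related. The set $F(I,\tau,R;\eta)$ can only grow when $\eta$ is extended.

Our construction uses a context only through the graph $X[U]$, the colorings $\chi$ and $\tau$, the set $I$, and the rooted tree of the frames that occur in the recursive description of $P$, each given by its support and its zone. We identify two contexts when these data are isomorphic, since they yield the same rules. By \eqref{eqsizes}, the tree has at most $q$ generations with at most $q^3$ nodes each. Once the vertices of $U$ are numbered, we need at most $q^{16}$ bits for the graph, $q^9$ bits for the colors, and $3q^8$ bits for each node of the tree. Hence there are at most $2^\ell$ contexts.

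\paragraph{Records.}
Fix a context and a non-empty set $E\subseteq V(G)$ with $|E|\le q^{20}$. An \emph{$E$-record} is a non-empty set $T$ of triples $(e,Q,x)$ such that
\begin{itemize}
\item $e\in\Omega$ is at distance exactly $b+1$ from $E$, and $x\in U$,
\item $Q$ is a $b$-frame of $G$ with $e\in U(Q)$ and $S(Q)\subseteq N_b(e)\cap\Omega$,
\item the vertices $e$ of distinct triples are at distance more than $2b$.
\end{itemize}
The balls $N_b(e)$ are then disjoint from each other and from $E$. Let $R(T)$ be the set of the vertices $e$, let $S(T)$ be the union of the supports $S(Q)$, and let
$$w(T)=\Delta^{-6M|S(T)|}\,.$$
There are at most $q^{22}$ choices for $e$ and $q^8$ choices for $x$. By Lemma \ref{lemfew} and \eqref{eqlarge}, the sum of $w(T)$ over the records with a single triple is at most
$$q^{30}\sum_{s\ge20b/M}\Delta^{4Ms}\Delta^{-6Ms}\le2q^{-10}\le\frac13\,.$$
Since $w(T)$ is a product over the triples of $T$, we get
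\begin{equation}\label{eqweights}
\sum_{T\text{ an $E$-record}}w(T)\le\sum_{k\ge1}3^{-k}=\frac12\,.
\end{equation}

\paragraph{Popular colorings.}
Let $T$ be an $E$-record and let $\eta$ be a coloring of $\Omega\setminus(E\cup S(T))$. Each $\alpha\in\Phi$ defines a set of colorings of $S(T)$, namely
$$\Lambda(\alpha)=\prod_{(e,Q,x)\in T}L(Q,\eta;\chi\cup\alpha,x)\,.$$
In these lists the frames are in $G$ and the copies are in $X$. Since $b\le r-1$, the colored graph $(X,\chi\cup\alpha)$ is $b$-good, and so $|\Lambda(\alpha)|\le\Delta^{3M|S(T)|}$.

Let $F'=F(I,\tau,R(T);\eta)$. A coloring of $S(T)$ is \emph{popular for $(T,\eta)$} if $F'$ is non-empty and the coloring belongs to $\Lambda(\alpha)$ for at least $w(T)|F'|$ elements $\alpha$ of $F'$. By double counting, the number of popular colorings is at most
\begin{equation}\label{eqpopular}
\Delta^{3M|S(T)|}/w(T)=\Delta^{9M|S(T)|}\,.
\end{equation}

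\paragraph{Rules.}
A rule of $\mathcal R_1$ is specified by $r$, $y$, a context, and the following data:
\begin{itemize}
\item a set $R\subseteq\Omega$ with $1\le|R|\le q^3$, for which we let $E_0=N_{2b}(R)$;
\item a sequence $T_1,\ldots,T_k$, where $T_j$ is an $E_{j-1}$-record and $E_j=E_{j-1}\cup S(T_j)$, that stops at the first index $k$ such that
\begin{equation}\label{eqstop}
M\big(|S(T_1)|+\ldots+|S(T_k)|\big)\ge\ell|R|\,;
\end{equation}
\item integers $p_1,\ldots,p_k$ with $1\le p_j\le\Delta^{9M|S(T_j)|}$.
\end{itemize}
As long as \eqref{eqstop} has not been reached, we have $|E_j|\le q^6+q^{20}/M\le q^{20}$, so $E_j$-records are defined.

The target of the rule is the disjoint union $S(T_1)\cup\ldots\cup S(T_k)$. Given the colors of the rest of $\Omega$, the rule colors $S(T_k),S(T_{k-1}),\ldots,S(T_1)$, in this order. When it comes to $S(T_j)$, it knows a coloring $\eta_j$ of $\Omega\setminus E_j$, and it chooses the $p_j$-th popular coloring for $(T_j,\eta_j)$ in some fixed order. If there is no such coloring, it uses the color $1$ everywhere on $S(T_j)$.

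\begin{proof}[Proof of Lemma \ref{lemmain}(i)]
Consider the rules of size $m$ whose domain contains $z$. By \eqref{eqstop}, we have $r\le\ell\le Mm$ and $|R|\le Mm/\ell$. We bound the number of choices for each item in turn.
\begin{itemize}
\item Since $y\in N_\ell(z)$, there are at most $Mm\Delta^{Mm+1}\le\Delta^{3Mm}$ pairs $(r,y)$.
\item There are at most $2^\ell\le\Delta^{Mm}$ contexts.
\item There are at most $(\Delta^{\ell+1})^{Mm/\ell}\le\Delta^{2Mm}$ sets $R$.
\item By \eqref{eqweights}, the sum of $w(T_1)\cdots w(T_k)$ over all sequences is at most $\sum_{k\ge1}2^{-k}=1$. Each sequence of total size $m$ contributes $\Delta^{-6Mm}$, so there are at most $\Delta^{6Mm}$ of them.
\item There are at most $\Delta^{9Mm}$ choices for $p_1,\ldots,p_k$.
\end{itemize}
The product of these bounds is $\Delta^{21Mm}$.
\end{proof}

\subsection{Colorings that are not good are predicted}
\begin{proof}[Proof of Lemma \ref{lemmain}(ii)]
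Let $\psi$ be a coloring of $V(G)$ such that $(G,\psi)$ is $(r-1)$-good but not $r$-good. We have to find a rule that predicts $\psi$. We know that $r>10^4$, and there are $X$, $P$, $\chi$ and $y$ such that
\begin{equation}\label{eqviolation}
|L(P,\chi;\psi,y)|>\Delta^{3f(P)}\,.
\end{equation}
We use the notation of Section \ref{secrules} for these objects. It remains to choose $I$, $\tau$, $R$ and the records.

Once $I$ and $\tau$ are chosen, call an $E$-record $T$ \emph{successful} if $\psi|_{S(T)}$ is popular for $(T,\eta)$, where $\eta$ is the restriction of $\psi$ to $\Omega\setminus(E\cup S(T))$. It suffices to show that there is a successful $E_j$-record whenever \eqref{eqstop} has not yet been reached. Indeed, we then obtain a complete sequence $T_1,\ldots,T_k$ of successful records, and by \eqref{eqpopular} we can choose $p_k,\ldots,p_1$ so that the rule recovers $\psi$ on $S(T_k),\ldots,S(T_1)$.

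We say that $\alpha\in\Phi$ \emph{realizes} an $E$-record $T$ if, for every $(e,Q,x)\in T$, some walk of $(G,\psi)$ is contained in $N_b(e)\cap\Omega$, follows $Q$, and has a copy in $(X,\chi\cup\alpha)$ that visits $x$. Such a walk avoids $E$ and the supports of the other triples. So it is colored by $\eta\cup\psi|_{S(Q)}$, with $\eta$ as above. Moreover, every restriction of $\psi$ is $(b-1)$-good. Therefore
\begin{equation}\label{eqrealize}
\text{if $\alpha$ realizes $T$, then }\psi|_{S(T)}\in\Lambda(\alpha)\,.
\end{equation}
We distinguish two cases.

\medskip\noindent\textbf{Case 1.} \emph{For some $\alpha\in\Phi$, a colored walk of $(X,\chi\cup\alpha)$ has a copy in $(G,\psi)$ that visits $y$ and is not contained in $\Omega$.}

This copy has a subwalk $W'$ inside $\Omega$ that starts at a vertex $y'$ at distance $\ell$ from $y$ and ends at $y$. We take $I=\emptyset$, $\tau=\alpha$ and $R=\{y\}$. Then $F'=\{\alpha\}$ for every record, so by \eqref{eqrealize} every record realized by $\alpha$ is successful.

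Suppose that $T_1,\ldots,T_j$ have been chosen and that \eqref{eqstop} has not been reached. By \eqref{eqlarge}, we have $j<\ell/(20b)$. Every vertex of $E_j$ is at distance at most $2b+j(2b+1)\le\ell/2$ from $y$, so $y'$ is at distance more than $3b+1$ from $E_j$. Since $y\in E_j$, the walk $W'$ has a vertex $e$ at distance exactly $b+1$ from $E_j$. The subwalk from $e$ back to $y'$ reaches distance $b$ from $e$, and Lemma \ref{lemexist} gives a $b$-frame $Q$ for it. Let $x$ be the vertex of the walk of $X$ that is in the same position as $e$. Then $\{(e,Q,x)\}$ is an $E_j$-record realized by $\alpha$, as required.

\medskip\noindent\textbf{Case 2.} \emph{All such copies are contained in $\Omega$.}

In this case $L(P,\chi;\psi,y)\subseteq F([n],\emptyset,\{y\};\psi|_\Omega)$. For $I\subseteq[n]$, let
$$K(I)=\max|F(I,\tau,R;\psi|_\Omega)|\,,$$
where the maximum is over all $\tau$ and all $R\subseteq\Omega$ with $1\le|R|\le n$. Let $\lambda_i=\Delta^{3f(P_i)}$. By \eqref{eqviolation} and \eqref{eqbudget}, the inequality
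$$K(I)>\prod_{i\in I}q^{30}\lambda_i$$
holds for $I=[n]$. We choose $I$ minimal for inclusion with this property. It is non-empty because $K(\emptyset)\le1$. With $K=K(I)$, minimality gives
\begin{equation}\label{eqminimal}
\lambda_i\,K(I\setminus\{i\})\le q^{-30}K\qquad\text{for all }i\in I\,.
\end{equation}
We choose $\tau$ and $R$ so that $F=F(I,\tau,R;\psi|_\Omega)$ has size $K$. Let $E$ be any set with $N_{2b}(R)\subseteq E$ and $|E|\le q^{20}$. We find a successful $E$-record in three steps.

\smallskip\noindent\emph{Step 1: most colorings of $F$ are far from $E$.}
Call $\alpha\in F$ \emph{near} if there are $i\in I$ and $y'\in N_{3b+1}(E)$ such that $\alpha|_{S_i}\in L(P_i,\chi;\psi,y')$, and \emph{far} otherwise. There are at most $q^3$ choices for $i$ and $q^{24}$ choices for $y'$. Since $(G,\psi)$ is $r_i$-good, there are then at most $\lambda_i$ choices for $\alpha|_{S_i}$. Finally, $\alpha$ belongs to $F(I\setminus\{i\},\tau\cup\alpha|_{S_i},R;\psi|_\Omega)$, which has at most $K(I\setminus\{i\})$ elements. By \eqref{eqminimal}, at most $q^{-3}K$ colorings are near. So at least $K/2$ are far.

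\smallskip\noindent\emph{Step 2: every far coloring $\alpha$ realizes an $E$-record $T$ such that}
\begin{equation}\label{eqstay}
\alpha\in F\big(I,\tau,R(T);\psi|_{\Omega\setminus(E\cup S(T))}\big)\,.
\end{equation}
Let $i\in I$. Since $\alpha\in F$, there is a colored walk of $(X,\chi\cup\alpha)$ with a subwalk $W_i$ that follows $P_i$ and avoids $S\setminus S_i$, and with a copy inside $\Omega$ that meets $E$. Let $W_i'$ be the part of this copy that corresponds to $W_i$. The walk $W_i$ is colored by $\chi\cup\alpha|_{S_i}$, and every restriction of $\chi\cup\alpha$ is $(r_i-1)$-good. Thus $\alpha|_{S_i}\in L(P_i,\chi;\psi,y')$ for every vertex $y'$ of $W_i'$. Since $\alpha$ is far, $W_i'$ avoids $N_{3b+1}(E)$.

We extend $W_i'$ along the copy, in a direction in which the copy meets $E$, until we first reach a vertex $e_i$ at distance $b+1$ from $E$. Up to reversal, this gives a walk $A_i$ that begins with $W_i'$, ends at $e_i$, and is contained in $\Omega\setminus E$.

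Let $R'$ be a maximal subset of $\{e_i:i\in I\}$ whose vertices are pairwise at distance more than $2b$. Every $e_i$ belongs to $N_{2b}(R')$. On the other hand, every $W_i'$ avoids $N_{2b}(R')$, because this set is contained in $N_{3b+1}(E)$.

For each $e\in R'$, choose $i$ with $e_i=e$. The reverse of $A_i$ starts at $e$ and reaches distance $b$ from $e$, so Lemma \ref{lemexist} gives a $b$-frame $Q$ for it. Let $x$ be the vertex of the walk of $X$ that is in the same position as $e$. The triples $(e,Q,x)$ form an $E$-record $T$ that is realized by $\alpha$, and $R(T)=R'$.

Now, for each $i\in I$, cut $A_i$ at its first vertex in $N_{2b}(R')$. The resulting walk still contains $W_i'$ and avoids $E$. All its vertices are at distance at least $2b$ from $R'$, so it also avoids $S(T)\subseteq N_b(R')$. These walks, together with the corresponding walks of $X$, show \eqref{eqstay}.

\smallskip\noindent\emph{Step 3: one of these records is successful.}
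Assign to each far coloring one record given by Step 2. By Step 1 and \eqref{eqweights}, some record $T$ is assigned to at least $w(T)K$ colorings. By \eqref{eqstay}, all of them belong to the set $F'$ used in the definition of popularity. By \eqref{eqrealize}, all of them satisfy $\psi|_{S(T)}\in\Lambda(\alpha)$. Finally,
$$|F'|\le|F(I,\tau,R(T);\psi|_\Omega)|\le K\,,$$
since $1\le|R(T)|\le n$ and $K$ is a maximum over all such sets. So $\psi|_{S(T)}$ belongs to $\Lambda(\alpha)$ for at least $w(T)|F'|$ elements $\alpha$ of the non-empty set $F'$. Hence $T$ is successful, which completes the proof.
\end{proof}

\section{Walk-non-repetitive colorings}\label{secfinal}
We deduce Theorem \ref{thmmain} from the following stronger statement.

\begin{theorem}\label{thmstrong}
Every graph $G$ with maximum degree at most $\Delta$ has at least $(c/2)^{|V(G)|}$ colorings with $c=\Delta^{23M}$ colors that satisfy the following property. If two walks have the same sequence of colors and start at distinct vertices $u$ and $v$ at finite distance $d$, then every vertex of each walk is at distance less than $\lfloor(d-1)/2\rfloor$ from the start of that walk.
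\end{theorem}
For $d\le2$, the property says that $u$ and $v$ have different colors.
\begin{proof}
We define a second family $\mathcal R_2$ of rules. Let $(u,v)$ be an ordered pair of distinct vertices at finite distance $d$, and let $r=\lfloor(d-1)/2\rfloor$. The balls $N_r(u)$ and $N_r(v)$ are disjoint. Let $P$ be an $r$-frame of $G$ with $u\in U(P)$ and with support $S\subseteq N_r(u)$, and let $1\le p\le\Delta^{3M|S|}$. The corresponding rule has domain $N_r(u)\cup N_r(v)$ and target $S$. Given a coloring $\eta$ of the rest of its domain, it returns the $p$-th element of
\begin{equation}\label{eqlastlist}
L\big(P,\eta|_{N_r(u)\setminus S};\eta|_{N_r(v)},v\big)
\end{equation}
in some fixed order, or the constant coloring $1$ if there is no such element.

Consider the rules of $\mathcal R_2$ of size $m$ whose domain contains a vertex $z$. By \eqref{eqlarge}, we have $r\le Mm/20$. Both $u$ and $v$ are at distance at most $3r+2$ from $z$, so there are at most $\Delta^{Mm}$ pairs $(u,v)$. With Lemma \ref{lemfew}, the number of these rules is at most $\Delta^{Mm}\Delta^{4Mm}\Delta^{3Mm}=\Delta^{8Mm}$. Since
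$$\Delta^{21Mm}+\Delta^{8Mm}\le(c/6)^m\,,$$
Lemma \ref{lemcount} applies to $\mathcal R_1\cup\mathcal R_2$. Let $\psi$ be any coloring predicted by none of these rules. By Lemma \ref{lemmain}, it is $r$-good for every $r$, and so are its restrictions.

Suppose that two walks from $u$ and $v$ violate the property, and let $r=\lfloor(d-1)/2\rfloor$. We stop both walks at the first time that one of them is at distance $r$ from its start. By symmetry, we may assume that this happens to the walk from $u$. The two walks are now contained in $N_r(u)$ and $N_r(v)$ respectively. By Lemma \ref{lemexist}, a prefix of the first one follows an $r$-frame $P$ with $u\in U(P)$ and with support $S\subseteq N_r(u)$. The corresponding prefix of the second one is a copy that visits $v$. So $\psi|_S$ belongs to the list \eqref{eqlastlist} obtained from the colors of $\psi$. By \eqref{eqgood}, this list has at most $\Delta^{3M|S|}$ elements. Hence a rule of $\mathcal R_2$ predicts $\psi$, which is a contradiction.
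\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Take a coloring given by Theorem \ref{thmstrong}, and a walk $v_1\ldots v_{2t}$ whose colors form a square. Its two halves have the same colors. Suppose that $v_1$ and $v_{t+1}$ are at distance $d\ge1$. Since $v_t$ is adjacent to $v_{t+1}$, it is at distance at least $d-1\ge\lfloor(d-1)/2\rfloor$ from $v_1$, which is impossible. So $v_1=v_{t+1}$.

We conclude as in \cite{BW}. If $v_i=v_{t+i}$ with $i<t$, then $v_{i+1}$ and $v_{t+i+1}$ have the same color and are at distance at most $2$, so they are equal. Thus the walk is boring, and $\sigma(G)\le\Delta^{23M}$.
\end{proof}

A \emph{stroll} is a walk $v_1\ldots v_{2t}$ with $v_i\ne v_{t+i}$ for all $i\le t$. Let $\rho(G)$ be the least number of colors needed so that the colors of no stroll form a square. Then $\pi(G)\le\rho(G)\le\sigma(G)$. For the strong product, we have $\rho(H\boxtimes G)\le\rho(H)\sigma(G)$ for all graphs $H$ and $G$. Moreover, $\rho(H)\le4^k$ if $H$ has treewidth at most $k$, and $\rho(H)\le768$ if $H$ is planar. These three facts are proved in \cite{DEJWW} in terms of lazy walks, and the equivalence with the present formulation is shown in \cite{Wood}. With Theorem \ref{thmmain} they give the following result, in which the degree of $H$ is not restricted.

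\begin{corollary}\label{corproduct}
Let $G$ be a graph with maximum degree at most $\Delta$. For every graph $H$, we have
$$\pi(H\boxtimes G)\le\rho(H\boxtimes G)\le\Delta^C\rho(H)\,.$$
In particular, $\pi(H\boxtimes G)\le4^k\Delta^C$ if $H$ has treewidth at most $k$, and $\pi(H\boxtimes G)\le768\Delta^C$ if $H$ is planar.
\end{corollary}

\section{Conclusion}
By Theorem \ref{thmmain} and \eqref{eqlower}, a class of graphs has bounded walk-non-repetitive chromatic number if and only if it has bounded maximum degree. Since every walk lies in a finite subgraph, the theorem extends to infinite graphs by compactness.

The exponent that we obtain is certainly far from the truth, and we know of no graph that needs more than $O(\Delta^2)$ colors. Reaching a quadratic bound would require more than a better choice of our constants, because we allow ourselves a fixed power of $\Delta^b$ each time that we locate a part of a frame.

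Two other questions are left open. First, we do not settle the conjecture of Bar\'at and Wood on the existence of short repetitive walks, since our proof never bounds the length of a walk. Second, unlike most applications of the counting argument, our proof does not immediately extend to list coloring. The bound on the number of contexts uses the fact that the set of all colors is bounded.

\end{document}
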